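\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-1}

\newcommand{\Det}{{\rm Det}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\UU}{{\cal U}}
\newcommand{\DD}{{\cal D}}
\newcommand{\NN}{{\cal N}}
\newcommand{\LL}{{\cal L}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\II}{{\cal I}}
\newcommand{\KK}{{\cal K}}

\begin{document}

\title{Complete Sets of Exact One-Loop Evolution Invariants in the MSSM,
Two-Higgs-Doublet Models and the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine every algebraic invariant of the one-loop renormalisation group
equations for the gauge and Yukawa couplings in the MSSM, in the
flavour-conserving two-Higgs-doublet models and in the Standard Model (SM), for
three generations with arbitrary masses and mixings. The MSSM has exactly five
independent invariants, or four with Dirac neutrinos. Two of them are new, and
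link the Yukawa determinants and Jarlskog's determinant to the gauge couplings.
We also prove that no non-constant smooth function of the quark Yukawa matrices
alone is invariant in the MSSM or in the type-II model. In the SM there are eight
invariants with Dirac neutrinos and seven with massless neutrinos, and the Higgs
self-coupling adds none.
\end{abstract}

\maketitle

\section{Introduction}
Combinations of couplings which are constant under the renormalisation group
(RG) allow high-scale hypotheses to be tested directly on low-energy data. In the
flavour sector, most known examples hold only in some limit, such as diagonal
Yukawa matrices \cite{Demir,Hetzel}, two generations \cite{Liu} or hierarchical
masses \cite{Feldmann,ChiuKuo,Krylov}. Harrison, Krishnan and Scott (HKS)
\cite{HKS} avoided such limits in the SM. They found two exact one-loop
invariants of the quark Yukawa matrices, two for Dirac leptons, and four more
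which involve the gauge couplings. They did not prove any part of this list
complete, and they left open whether analogous Yukawa invariants exist in the
MSSM or the two-Higgs-doublet model (2HDM). Later work on the MSSM includes a
computer search through a large class of candidate expressions \cite{Beenakker},
and two all-loop invariants derived from the NSVZ relations \cite{Rystsov}. The
latter contain exponentials of inverse gauge couplings and are not algebraic.

Here we construct exact one-loop invariants with full flavour mixing in the MSSM
and the 2HDM, and prove that our lists contain all algebraic invariants. The
proof also covers the SM, and answers the question left open by HKS. It uses two
standard tools from the theory of dynamical systems: Darboux polynomials
\cite{Goriely}, and obstructions to integrability which come from branching in
complex time \cite{Ziglin}.

Following HKS, we work with the Hermitian squares of the Yukawa matrices,
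\begin{equation}
\YY_u=\UU,\qquad \YY_d=\DD,\qquad \YY_\nu=\NN,\qquad \YY_\ell=\LL,
\end{equation}
and with the determinants of their commutators \cite{Jarlskog},
\begin{equation}
\Delta_q=\Det[\UU,\DD],\qquad \Delta_\ell=\Det[\NN,\LL].
\end{equation}
For massless neutrinos, $\NN$ and the label $\nu$ are omitted throughout. We
consider only weak-basis independent functions, which are unchanged by a common
conjugation of $\UU,\DD$ or of $\NN,\LL$. Such a function is {\em algebraic} if
it satisfies a polynomial equation whose coefficients are weak-basis independent
polynomials in the $\YY_f$ and the squared gauge couplings $x_i=g_i^2$. Any
expression built from Yukawa eigenvalues, moduli of mixing elements and gauge
couplings by arithmetic and rational powers is of this kind.

\section{One-Loop Evolution}
In each model considered, every fermion type $f$ couples to a single Higgs
doublet. We write $f'\sim f$ when $f'$ and $f$ couple to the same one. With
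$t=\ln(\mu/\mu_0)/16\pi^2$, the one-loop equations are
\cite{Machacek,Babu,Martin,Branco}:
\begin{subequations}\label{eq:rge}
\begin{align}
\frac{d\UU}{dt}&=2\gamma_u\UU+\kappa\left(\UU^2+\rho_q\{\UU,\DD\}\right),\\
\frac{d\DD}{dt}&=2\gamma_d\DD+\kappa\left(\DD^2+\rho_q\{\UU,\DD\}\right),\\
\frac{dg_i}{dt}&=b_ig_i^3,
\end{align}
\end{subequations}
with the same equations for $\NN,\LL$ in terms of $\gamma_\nu$, $\gamma_\ell$ and
$\rho_\ell$. Here
\begin{equation}
\gamma_f=\sum_{f'\sim f}n_{f'}\Tr\,\YY_{f'}-G_f,\qquad
G_f=\sum_i b_ic_{fi}\,g_i^2,
\end{equation}
where $n_f=3$ for quarks and $n_f=1$ for leptons. The constants are given in
Table~\ref{tab:const}. In each sector $\rho=-\frac12$ if the two fermion types
share a doublet, and $\rho=\frac16$ if they do not. In the MSSM and the type-II
2HDM, $u\sim\nu$ and $d\sim\ell$, so that $\rho_q=\rho_\ell=\frac16$.

\begin{table}[htb]
\caption{\label{tab:const}Constants in Eqs.~(\ref{eq:rge}). The coupling $g_1$ is
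the hypercharge coupling $g'$. For leptons, $c_{f3}=0$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $\kappa$ & $b_1,b_2,b_3$ & $c_{u1},c_{d1},c_{\nu1},c_{\ell1}$ & $c_{f2}$ &
 $c_{u3}=c_{d3}$\\ \hline
SM & 3 & $\frac{41}{6},-\frac{19}{6},-7$ & $(17,5,9,45)/82$ & $-\frac{27}{38}$ &
 $-\frac87$\\
2HDM & 3 & $7,-3,-7$ & $(17,5,9,45)/84$ & $-\frac34$ & $-\frac87$\\
MSSM & 6 & $11,1,-3$ & $(13,7,9,27)/99$ & $3$ & $-\frac{16}{9}$
\end{tabular}
\end{ruledtabular}
\end{table}

We split the flow into parts which scale differently. Let $E_f$ generate
rescalings of $\YY_f$, and define vector fields $v_u,v_d$ (and likewise
$v_\nu,v_\ell$) by
\begin{equation}
v_u\UU=\UU^2,\qquad v_u\DD=v_d\UU=\rho\{\UU,\DD\},\qquad v_d\DD=\DD^2 .
\end{equation}
Then $d/dt=V_0+\sum_fV_f$, with
\begin{equation}\label{eq:split}
V_0=\sum_i2b_ix_i^2\frac{\partial}{\partial x_i}-2\sum_fG_fE_f,\qquad
V_f=\kappa v_f+2n_f\Tr\,\YY_f\sum_{f'\sim f}E_{f'} .
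\end{equation}
The field $V_f$ raises the degree in $\YY_f$ by one and preserves the other
degrees.

Adapting the terminology of HKS, we call a quantity {\em pure} if its logarithmic
derivative, its {\em rate}, is a polynomial in the couplings. We note three
sources of pure quantities.
\begin{itemize}
\item For any $\rho$ one has $v_u[\UU,\DD]=(1+\rho)\{\UU,[\UU,\DD]\}$, and
similarly for $v_d$. The two determinants are therefore joined by $\Delta_q$,
whose pure evolution is well known \cite{Athanasiu,Chiu}:
\begin{subequations}\label{eq:rates}
\begin{align}
\frac{d}{dt}\ln\Det\,\UU&=6\gamma_u+\kappa(\Tr\,\UU+2\rho_q\Tr\,\DD),\\
\frac{d}{dt}\ln\Det\,\DD&=6\gamma_d+\kappa(\Tr\,\DD+2\rho_q\Tr\,\UU),\\
\frac{d}{dt}\ln\Delta_q&=6(\gamma_u+\gamma_d)+2\kappa(1+\rho_q)\Tr(\UU+\DD).
\end{align}
\end{subequations}
\item For $\rho=-\frac12$, the fields $v_u$ and $v_d$ act on $\DD\UU$ by
conjugation. The elementary symmetric functions $e_j(\UU\DD)$ of its eigenvalues
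are then pure, with rates $2j(\gamma_u+\gamma_d)$ \cite{HKS}.
\item For massless neutrinos, the eigenvalues $\ell_i$ of $\LL$ obey
$d\ell_i/dt=2\gamma_\ell\ell_i+\kappa\ell_i^2$. The differences
$\delta_{ij}=\ell_i^{-1}-\ell_j^{-1}$ are then pure, with rate $-2\gamma_\ell$.
\end{itemize}

\section{Evolution Invariants}
The gauge couplings supply the two familiar invariants
\begin{equation}
\II_{1j}=\frac{1}{b_1g_1^2}-\frac{1}{b_jg_j^2},\qquad j=2,3.
\end{equation}
They also remove the term $G_f$ from every rate, if we use the matrices
\begin{equation}\label{eq:hat}
\hat\YY_f=\YY_f/a_f,\qquad a_f=\prod_ig_i^{-2c_{fi}},\qquad
\frac{d\ln a_f}{dt}=-2G_f .
\end{equation}
It remains to cancel the traces. For this we define the scale-free ratios
\begin{equation}
R_q=\frac{|\Delta_q|}{\Det(\UU\DD)},\qquad
R_\ell=\frac{|\Delta_\ell|}{\Det(\NN\LL)}\ \ \text{(Dirac)},\qquad
R_\ell=|\delta_{12}\delta_{23}\delta_{31}|\,\Det\,\LL\ \ \text{(massless)} .
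\end{equation}
In every model, Eqs.~(\ref{eq:rates}) and their leptonic analogues give
\begin{equation}\label{eq:R}
\frac{d\ln R_q}{dt}=\kappa S_q,\qquad \frac{d\ln R_\ell}{dt}=\kappa S_\ell,
\qquad S_q=\Tr(\UU+\DD),\quad S_\ell=\Tr(\NN+\LL).
\end{equation}

Consider the MSSM and the type-II model. The rate of $\Det(\hat\UU\hat\DD)$ is
$(18+\frac43\kappa)S_q+6S_\ell$. With Dirac neutrinos, that of
$\Det(\hat\NN\hat\LL)$ is $18S_q+(6+\frac43\kappa)S_\ell$. With massless
neutrinos, the rates of $\Det\,\hat\UU$ and $\Det\,\hat\LL$ are
$(18+\kappa)\Tr\,\UU+\frac13\kappa\Tr\,\DD$ and
$18\Tr\,\DD+(6+\kappa)\Tr\,\LL$. We obtain the exact invariants
\begin{align}
\II_A&=\Det(\hat\UU\hat\DD)\;R_q^{-\frac{18}{\kappa}-\frac43}\,
R_\ell^{-\frac6\kappa} &&\text{(both cases)},\label{eq:IA}\\
\II_B&=\Det(\hat\NN\hat\LL)\;R_q^{-\frac{18}{\kappa}}\,
R_\ell^{-\frac6\kappa-\frac43} &&\text{(Dirac)},\label{eq:IB}\\
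\II_B'&=\Det\,\hat\UU\;R_q^{-\frac{18}{\kappa}-1}
\left(\Det\,\hat\LL\;R_\ell^{-\frac6\kappa-1}\right)^{1+\frac{\kappa}{27}}
&&\text{(massless)}.\label{eq:IBp}
\end{align}
To our knowledge these are new. In the massless case there is also the elementary
invariant $\delta_{12}/\delta_{23}$. The same cancellation in the SM with massless
neutrinos gives
\begin{equation}\label{eq:SMnew}
\Det(\hat\UU\hat\DD)\,R_q^{-12}R_\ell^{-4}\qquad\text{and}\qquad
\Det\,\hat\LL\;R_q^{-6}R_\ell^{-3}.
\end{equation}
These replace the two quark-lepton invariants of HKS, which are undefined when
$\NN=0$.

To treat all the models together, we define the {\em basic quantities} to be:
\begin{itemize}
\item $g_1^2$, $g_2^2$, $g_3^2$, $\II_{12}$ and $\II_{13}$;
\item $\Det\,\UU$, $\Det\,\DD$ and $\Delta_q$, together with $e_1(\UU\DD)$ and
$e_2(\UU\DD)$ if $\rho_q=-\frac12$;
\item their leptonic analogues in the Dirac case, or $\Det\,\LL$, $\delta_{12}$
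and $\delta_{23}$ in the massless case.
\end{itemize}
Let $n$ be the number of these built from Yukawa matrices, and let $n_Y=4$ or $3$
be the number of Yukawa matrices. Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\em In the MSSM, the SM and every 2HDM of the above kind:
(a) each pure polynomial is a linear combination of products of integer powers of
the basic quantities, all with the same rate;
(b) each algebraic invariant of Eqs.~(\ref{eq:rge}) is an algebraic function of
those products whose rate vanishes;
(c) the number of independent algebraic invariants is exactly $2+n-n_Y$.}
\medskip

Table~\ref{tab:sets} lists complete sets for the principal cases.

\begin{table}[htb]
\caption{\label{tab:sets}Complete sets of independent algebraic invariants. Each
set also contains $\II_{12}$ and $\II_{13}$, which are included in the count. The
invariants $\II^q_{TD}=e_1/e_3^{1/3}$ and $\II^q_{PD}=e_2/e_3^{2/3}$, with
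$e_j=e_j(\UU\DD)$, are those of HKS.}
\begin{ruledtabular}
\begin{tabular}{llcl}
Model & Neutrinos & Number & Invariants involving Yukawa matrices\\ \hline
MSSM, type II & massless & 5 & $\II_A$, $\II_B'$, $\delta_{12}/\delta_{23}$\\
MSSM, type II & Dirac & 4 & $\II_A$, $\II_B$\\
SM & massless & 7 & $\II^q_{TD}$, $\II^q_{PD}$, $\delta_{12}/\delta_{23}$,
 Eq.~(\ref{eq:SMnew})\\
SM & Dirac & 8 & the six given by HKS
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Completeness}
Polynomials extend uniquely from Hermitian to complex matrices, and we use this
freely. The flow raises the total degree in the $x_i$ and $\YY_f$ by exactly one.
So if $P\neq0$ is a pure polynomial, $dP/dt=KP$, comparison of the highest and
lowest degrees shows that $K$ is a linear form. Being weak-basis independent, it
is
\begin{equation}
K=K_0+\sum_f\beta_f\Tr\,\YY_f,\qquad K_0=\sum_ik_ix_i .
\end{equation}
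We first show that $P$ is an eigenfunction of each part of the flow separately.
We then solve the separate equations.

\subsection{Separating the flow}\label{sec:sep}
The gauge couplings evolve as $x_i=-1/[2b_i(t-t_i)]$. We take the poles $t_i$ to
be generic, and normalise $a_f=\prod_i(t-t_i)^{c_{fi}}$.

Let $\KK$ be the space of finite sums of terms $r(t)\prod_i(t-t_i)^{c_i}$, with
$r$ a rational function and the $c_i$ rational numbers. The {\em class} of a term
is $(c_1,c_2,c_3)$ modulo integers. Call an element {\em exact} if it has a
primitive in $\KK$. Terms of different classes are linearly independent, and
differentiation preserves the class. Hence a sum is exact only if its part in
each class is exact. We need two facts, the first a variant of Chebyshev's
theorem on binomial integrals.

(i) {\em Let $\omega=\prod(t-t_i)^{c_i}$, over two or three of the poles. If no
$c_i$ is an integer and $\sum c_i$ is not an integer, then $\omega$ is not
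exact.} Suppose that $(r\omega)'=\omega$ with $r$ rational. Comparing local
exponents, $r$ has a simple zero at each $t_i$ in the product and has no finite
pole elsewhere. It is therefore a polynomial of degree at least two. Comparing
exponents at infinity gives degree one, a contradiction.

(ii) {\em Let such an $\omega$ involve only $t_1$ and $t_3$. Let $p$ be a
polynomial in $t$ and $t_2$ whose highest power of $t_2$ has a constant
coefficient. Then $p\,\omega$ is not exact for generic $t_2$.} Consider the
vector space $\mathbb{C}(t)\,\omega$ modulo derivatives. The image of $p\,\omega$
in it is a polynomial in $t_2$, whose leading coefficient is non-zero by (i).

Now write $P$ as a function of $t$ and the $\hat\YY_f$, and put $\hat P=P/e(t)$
with $e=\prod_ix_i^{k_i/2b_i}$. The equation $dP/dt=KP$ becomes
\begin{equation}
\partial_t\hat P+\sum_fa_f(t)W_f\hat P=0,\qquad W_f=V_f-\beta_f\Tr\,\YY_f,
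\end{equation}
where $W_f$ now acts on the hatted matrices. Let $\hat P_0$ be the part of lowest
degree in the Yukawa matrices, and $\hat P_j$ the part of degree higher by $j$.
Then
\begin{equation}\label{eq:rec}
\partial_t\hat P_0=0,\qquad \partial_t\hat P_{j+1}=-\sum_fa_fW_f\hat P_j .
\end{equation}
The first equation shows that $e(t)$ is a rational function times a product of
powers of the $a_f$. All coefficients of $\hat P$ therefore lie in $\KK$, and the
right-hand sides of Eq.~(\ref{eq:rec}) are exact. We claim that
\begin{equation}\label{eq:W0}
W_f\hat P_0=0\quad\text{for every }f .
\end{equation}

By Table~\ref{tab:const}, the $a_f$ belong to distinct classes. In the SM and the
2HDM each of them satisfies the hypotheses of (i). The case $j=0$ of
Eq.~(\ref{eq:rec}) then gives Eq.~(\ref{eq:W0}).

In the MSSM $c_{f2}=3$. Fact (ii) applies to $a_u$ and $a_d$, so that
$W_u\hat P_0=W_d\hat P_0=0$. The leptonic factors, however, have primitives
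$A_h=\int_{t_1}^ta_h\,dt\in\KK$ for $h=\nu,\ell$, and we must go one order
further. We have $\hat P_1=B-\sum_hA_hW_h\hat P_0$ with $B$ independent of $t$,
and so
\begin{equation}
\partial_t\hat P_2=\sum_{f,h}a_fA_h\,W_fW_h\hat P_0-\sum_fa_fW_fB .
\end{equation}
For $f=u,d,\nu,\ell$, the exponents at $t_1$, in units of $\frac1{99}$ and modulo
integers, are
\begin{equation}
a_f:\ 13,7,9,27;\qquad a_fA_\nu:\ 22,16,18,36;\qquad a_fA_\ell:\ 40,34,36,54 .
\end{equation}
Thus $a_uA_\nu$ and $a_dA_\ell$ are each alone in their class. Both have the form
required by (ii), with $(c_1,c_3)=(\frac{121}{99},-\frac{16}{9})$ and
$(\frac{133}{99},-\frac{16}{9})$ respectively. Hence
$W_uW_\nu\hat P_0=W_dW_\ell\hat P_0=0$. Since $v_d$ and $v_\ell$ act on different
matrices, Eq.~(\ref{eq:split}) gives
\begin{equation}
[W_d,W_\ell]=6\,\Tr\,\DD\;W_\ell-2\,\Tr\,\LL\;W_d ,
\end{equation}
and likewise for $u,\nu$. Applying these to $\hat P_0$ gives
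$W_\ell\hat P_0=W_\nu\hat P_0=0$, which completes Eq.~(\ref{eq:W0}).

As the $t_i$ were generic, the lowest part $P_0$ of $P$ satisfies $W_fP_0=0$
identically in the $x_i$. It also satisfies $V_0P_0=K_0P_0$, so it is itself pure
with rate $K$. Repeating the argument on $P-P_0$, we find
\begin{equation}
V_0P=K_0P,\qquad V_fP=\beta_f\Tr\,\YY_f\,P .
\end{equation}
These equations hold for each part of $P$ with definite degrees in all the
$\YY_f$. On such a part the $E_f$ are numbers, and the equations become
\begin{equation}\label{eq:eig}
\sum_i2b_ix_i^2\frac{\partial P}{\partial x_i}=\sum_ik_i'x_i\,P,\qquad
v_fP=\alpha_f\Tr\,\YY_f\,P,
\end{equation}
with constants $k_i'$ and $\alpha_f$. The gauge, quark and lepton variables are
now decoupled. So $P$ is a sum of products of solutions for the three sectors,
with the same constants and degrees.

The gauge sector and the massless lepton sector are simple. Suppose that a
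polynomial $p(z_1,z_2,z_3)$ obeys $\sum z_i^2\partial_ip=\sum m_iz_i\,p$. The
highest power of $z_i$ shows that $m_i$ is the degree of $p$ in $z_i$. Then
$p\prod z_i^{-m_i}$ is a polynomial in the $1/z_i$ which is annihilated by
$\sum\partial/\partial(1/z_i)$, and so depends only on their differences. Taking
$z_i=2b_ix_i$ gives a monomial in the $x_i$ times a polynomial in
$\II_{12},\II_{13}$. Taking $z_i=\ell_i$ gives a power of $\Det\,\LL$ times a
homogeneous polynomial in $\delta_{12},\delta_{23}$.

It remains to solve Eq.~(\ref{eq:eig}) for a pair of matrices. We write the
argument for quarks; it is identical for Dirac leptons.

\subsection{Separate doublets}\label{sec:two}
We allow any $\rho$ for which $2\rho$ is not an integer, which includes
$\rho=\frac16$. By Eqs.~(\ref{eq:rates}), both $v_u$ and $v_d$ annihilate
\begin{equation}
\varphi=\Delta_q\,\big[\Det(\UU\DD)\big]^{-\frac{2+2\rho}{1+2\rho}},\qquad
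\text{while}\qquad E_u\varphi=-\frac{3}{1+2\rho}\,\varphi .
\end{equation}
We shall show that {\em if a smooth weak-basis independent function
$F(\UU,\DD)$ is annihilated by $v_u$ and $v_d$ on an open set, then $dF$ is
proportional to $d\varphi$ at generic points}. There are ten physical parameters,
so it suffices to find nine generically independent vector fields which
annihilate every such $F$.

Take $\UU={\rm diag}(u_1,u_2,u_3)$ and put $d_i=\DD_{ii}$. To keep $\UU$
diagonal, we supplement $v_d$ by the commutator with the matrix
$\Omega_{ij}=\omega_{ij}\DD_{ij}$, where
$\omega_{ij}=\rho(u_i+u_j)/(u_i-u_j)$ and $\omega_{ii}=0$. This gives
$v_d=X_1+X_2+X_3$, with (no summation)
\begin{equation}\label{eq:X}
X_ku_i=2\rho\,\delta^{i}_{k}\,u_kd_k,\qquad
X_k\DD_{ij}=(1+\omega_{ik}+\omega_{jk})\,\DD_{ik}\DD_{kj}.
\end{equation}
The flow of $v_u$ through a parameter $s$ is explicit:
\begin{equation}
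u_i\to\frac{u_i}{1-su_i},\qquad
\DD_{ij}\to(1-su_i)^{-\rho}(1-su_j)^{-\rho}\,\DD_{ij}.
\end{equation}
It preserves $F$, so the pull-back of $v_d$ along it also annihilates $F$.
Relative to the coordinate on which it acts, each term of $X_k$ carries one extra
row index $k$ and one extra column index $k$ of $\DD$. The pull-back is therefore
\begin{equation}
\sum_k(1-su_k)^{-2\rho}X_k(s),
\end{equation}
where $X_k(s)$ is rational in $s$ and $X_k(0)=X_k$. At a point with distinct
non-zero $u_k$, the three prefactors are linearly independent over the rational
functions of $s$, because $2\rho$ is not an integer. Hence $X_kF=0$ for each $k$
separately. Our nine fields are $X_k$, $[v_u,X_k]$ and $[X_i,X_k]$.

To prove their independence we expand in the mixing. Use the coordinates $u_i$,
$d_i$ and $C_{ij}=(u_i-u_j)\DD_{ij}$ for $i\ne j$. Say that a field has order $m$
if it raises the degree in $C$ by $m$. Let $N_k$ multiply $C_{kj}$ and $C_{jk}$
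by $\frac12$ and annihilate the other coordinates. For $(i,j,k)$ cyclic, define
\begin{align}
\Xi_k&=u_k\partial_{u_k}+2\rho\,d_k\partial_{d_k}+2(1+\rho)N_k,&
\Theta_k&=2\rho\,u_k\partial_{u_k}+d_k\partial_{d_k}+2(1+\rho)N_k,\nonumber\\
Z_k&=C_{ik}C_{kj}\frac{\partial}{\partial C_{ij}}
-C_{jk}C_{ki}\frac{\partial}{\partial C_{ji}},&
\chi_{ik}&=\frac{1+2\rho}{u_i-u_k}+\frac{2\rho\,u_k}{(u_i-u_k)^2}.
\end{align}
Substitution in Eq.~(\ref{eq:X}) gives
\begin{equation}
v_u=\sum_ku_k\Xi_k,\qquad
X_k=d_k\Theta_k+(\chi_{ik}-\chi_{jk})Z_k+(\text{order }2).
\end{equation}
The $\Xi$'s and $\Theta$'s commute with one another, and $[\Theta_i,Z_k]=0$ for
$i\neq k$. Also $u_i\partial_{u_i}\chi_{ik}=-h_{ik}/(u_i-u_k)^3$, where
\begin{equation}
h_{ik}=u_i\left[(1+2\rho)u_i-(1-2\rho)u_k\right].
\end{equation}
It follows that
\begin{align}
[v_u,X_k]&=2\rho\,u_kd_k(\Theta_k-\Xi_k)+(\text{order}\ge1),\\
[X_i,X_k]&=\frac{-2\rho}{(u_i-u_k)^3}\left(h_{ik}d_iZ_k-h_{ki}d_kZ_i\right)
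+(\text{order}\ge2).\label{eq:XX}
\end{align}

Apply the nine fields to the nine rephasing-invariant functions $u_k$, $d_k$ and
$r_k=C_{ij}C_{ji}$, and scale $C\to\epsilon C$. Divide the three $r_k$ columns by
$\epsilon^2$, and the three $[X_i,X_k]$ rows by $\epsilon$. As $\epsilon\to0$ the
matrix becomes block triangular, because the $Z_k$ do not act on $u$ or $d$.

The $6\times6$ block is non-singular, since $\rho\ne0$ and the actions of
$\Theta_k$ and $\Xi_k$ on $(u_k,d_k)$ are independent for $4\rho^2\neq1$. For the
$3\times3$ block, $Z_kr_l$ vanishes when $l\ne k$, and equals
$C_{13}C_{32}C_{21}-C_{12}C_{23}C_{31}$ when $l=k$. By Eq.~(\ref{eq:XX}), its
determinant is a generically non-zero multiple of
\begin{equation}\label{eq:det}
h_{13}h_{21}h_{32}-h_{12}h_{23}h_{31}
=2(1-4\rho^2)\,u_1u_2u_3\,(u_1-u_2)(u_1-u_3)(u_2-u_3).
\end{equation}
This does not vanish identically. The nine fields are therefore generically
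independent, as required.

Now let $P$ be homogeneous in $\UU$ and in $\DD$ and obey Eq.~(\ref{eq:eig}).
Choose $p,q$ with $p+2\rho q=\alpha_u$ and $2\rho p+q=\alpha_d$. Then
$F=P\,(\Det\,\UU)^{-p}(\Det\,\DD)^{-q}$ is annihilated by $v_u$ and $v_d$, so
$d\ln F=m\,d\ln\varphi$. Contracting with $E_u$ shows that $m$ is constant. Hence
\begin{equation}\label{eq:mono}
P={\rm const}\times\Delta_q^{\,m}\,(\Det\,\UU)^{p'}(\Det\,\DD)^{q'} .
\end{equation}
Each of the three polynomials on the right has a simple zero at which the other
two do not vanish. The exponents are therefore non-negative integers.

\subsection{A shared doublet}\label{sec:one}
For $\rho=-\frac12$, choose a complex basis in which $\DD\UU=\Lambda$ is
diagonal, and write $\UU=M$, $\DD=\Lambda M^{-1}$. Supplement $v_u$ by
$X\to\frac12[\UU,X]$ and $v_d$ by $X\to\frac12[X,\DD]$. Both fields then fix
$\Lambda$, and
\begin{equation}
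v_u=\partial_{M^2},\qquad v_d=-\partial_\Lambda,\qquad\text{where}\quad
\partial_A=\sum_{ij}A_{ij}\frac{\partial}{\partial M_{ij}} .
\end{equation}
Put $Q=P\,(\Det M)^{\alpha_d}$ and $2m=\alpha_u+\alpha_d$. By Eq.~(\ref{eq:eig}),
$Q$ is annihilated by $\partial_\Lambda$ and by $L=\partial_{M^2}-2m\Tr M$. For
matrices $A,B$ independent of $M$,
\begin{equation}\label{eq:comm}
[\partial_A,L]=\partial_{AM+MA}-2m\Tr A,\qquad
[\partial_B,[\partial_A,L]]=\partial_{AB+BA}.
\end{equation}
So $\partial_{\Lambda^2}$ and $\partial_{\Lambda^3}$ also annihilate $Q$. For
generic $\Lambda$, this means that $Q$ is independent of the diagonal of $M$.

Next take $A$ in Eq.~(\ref{eq:comm}) to be the projector on the $k$th axis. This
shows that $Q$ has total degree $2m$ in the entries of row $k$ and column $k$.
Together with rephasing invariance, it makes $Q$ a homogeneous function of degree
$m$ in $\pi=M_{12}M_{23}M_{31}$ and $\bar\pi=M_{13}M_{32}M_{21}$. The equation
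$LQ=0$ then reduces to $\sum M_{ik}M_{kj}\,\partial Q/\partial M_{ij}=0$, summed
over distinct $i,j,k$. This operator gives the same non-zero result on $\pi$ as
on $\bar\pi$, so $Q\propto(\pi-\bar\pi)^m$.

Now $\Delta_q=\Det[M,\Lambda]/\Det M$ is $(\pi-\bar\pi)/\Det M$ times a function
of $\Lambda$. Hence
\begin{equation}
P=w(\Lambda)\,\Delta_q^{\,m}\,(\Det\,\UU)^{m-\alpha_d}.
\end{equation}
The exponents are integers because $P$ is rational in $M$. It follows that $w$ is
a rational function of the $e_j(\UU\DD)$. Evaluate $P$ with $\UU={\rm diag}(1,2,3)$
and with $\DD\UU$ equal to the companion matrix of its characteristic polynomial.
On this family $P$ is a polynomial in the $e_j$, and $\Delta_q$ is a non-zero
constant times $e_3$. So $w$ is a polynomial in $e_1$, $e_2$ and $e_3^{\pm1}$.
Since $P$ is homogeneous, all monomials of $w$ have the same degree in $\UU\DD$.
This completes the proof of part (a).

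\subsection{Counting}
Let $F$ be an algebraic invariant. Differentiating its monic minimal polynomial
gives an equation of lower degree, so the coefficients of that polynomial are
rational invariants. Write one of them as $P/Q$ in lowest terms. Both $P$ and $Q$
are weak-basis independent, because $SU(3)$ has no non-trivial characters. From
$Q\,dP/dt=P\,dQ/dt$, they are pure with the same rate. Expand them using (a), and
divide both by a single term. This proves (b).

The $n$ basic Yukawa quantities are algebraically independent, as is clear in the
coordinates of Sec.~\ref{sec:one}. Their rates contain the $n_Y$ traces
$z_f=\Tr\,\YY_f$ through a matrix of rank $n_Y$. To see this, suppose that the
trace terms all vanish. Equation~(\ref{eq:R}) gives $z_d=-z_u$ and
$z_\ell=-z_\nu$ (or $z_\ell=0$). Multiplying the trace term in the rate of
$\Det\,\YY_f$ by $n_fz_f$ and summing, we get
\begin{equation}
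6\sum_{\rm doublets}\Big(\sum_{f\in\,{\rm doublet}}n_fz_f\Big)^2
+\kappa\sum_fn_f(1-2\rho)z_f^2=0 ,
\end{equation}
which forces all $z_f=0$. Exactly $n-n_Y$ independent products therefore have no
traces in their rates. Each is made invariant by unique powers of the $g_i$.
Adding $\II_{12}$ and $\II_{13}$ proves (c).

\subsection{The Higgs sector of the SM}
The SM count is unchanged if we admit the coupling $\lambda$ of $|H|^4$, which
obeys \cite{Machacek}
\begin{equation}\label{eq:lam}
\frac{d\lambda}{dt}=24\lambda^2-3\lambda(x_1+3x_2)
+\tfrac38(x_1^2+2x_1x_2+3x_2^2)+\text{Yukawa terms}.
\end{equation}
Suppose that a pure polynomial $P$ has degree $m\geq1$ in $\lambda$. Its rate
then contains $24m\lambda$. Its lowest part $P_0$ in the Yukawa matrices
therefore also has degree $m$ in $\lambda$. The roots of $P_0$, at fixed generic
$\hat\YY_f$, are algebraic functions of $t$ which solve Eq.~(\ref{eq:lam})
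without the Yukawa terms.

We exclude such solutions by the classical argument for the hypergeometric
equation \cite{Kimura}. Putting $\lambda=-\psi'/24\psi$ gives
\begin{equation}
\psi''+3(x_1+3x_2)\psi'+9(x_1^2+2x_1x_2+3x_2^2)\psi=0 .
\end{equation}
The singular points $t_1$, $t_2$ and $\infty$ are regular. The exponents at $t_1$
and $t_2$ are
\begin{equation}
\sigma_1=\frac{25\pm4\sqrt{34}}{41},\qquad
\sigma_2=\frac{-4\pm i\sqrt{227}}{19}.
\end{equation}
If $\lambda$ is algebraic, the line spanned by $\psi$ has a finite orbit under
monodromy. Neither exponent difference is rational, so this line is fixed by both
local monodromies. Then $\psi$ is $(t-t_1)^{\sigma_1}(t-t_2)^{\sigma_2}$ times a
polynomial. Its exponent at infinity is non-real and has an irrational real part.
This is impossible, because the indicial equation there is a quadratic with
rational coefficients. Hence no pure polynomial, and no algebraic invariant,
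depends on $\lambda$.

A further parameter which is itself pure simply extends the list of basic
quantities, since each coefficient of its powers in a pure polynomial is again
pure. The Higgs mass parameter gives no invariant, because its rate contains
$\lambda$ and nothing can cancel this. The running vacuum expectation value gives
exactly one, which is the remaining invariant listed by HKS.

\section{Evaluation}
The ratios $R_q$ and $R_\ell$ depend only on mass ratios and mixings, and not on
$\tan\beta$. Let $J$ be the usual Jarlskog parameter, and let
\begin{equation}
f_u=\frac{(m_t^2-m_c^2)(m_c^2-m_u^2)(m_t^2-m_u^2)}{m_u^2m_c^2m_t^2},
\end{equation}
with $f_d$ and $f_\ell$ defined likewise. For massless neutrinos,
\begin{equation}
R_q=2|J|f_uf_d\approx2|J|\left(\frac{m_tm_b}{m_um_d}\right)^2,\qquad
R_\ell=f_\ell\approx\frac{m_\tau^2}{m_e^2}.
\end{equation}
In terms of the Yukawa eigenvalues, the two new MSSM invariants are exactly
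\begin{align}
\II_A&=\frac{(y_uy_cy_t\,y_dy_sy_b)^2}{(2|J|f_uf_d)^{\frac{13}{3}}\,f_\ell}\;
g_1^{\frac{40}{33}}g_2^{36}g_3^{-\frac{64}{3}},\\
\II_B'&=\frac{(y_uy_cy_t)^2\,(y_ey_\mu y_\tau)^{\frac{22}{9}}}
{(2|J|f_uf_d)^{4}\,f_\ell^{\frac{22}{9}}}\;
g_1^{\frac{92}{33}}g_2^{40}g_3^{-\frac{32}{3}} .
\end{align}
One combination contains no mixing parameter, although it is conserved for
arbitrary mixing:
\begin{equation}
\frac{\II_B'^{\,13}}{\II_A^{12}}=
\frac{(y_uy_cy_t)^2\,(y_ey_\mu y_\tau)^{\frac{286}{9}}}
{(y_dy_sy_b)^{24}\,f_\ell^{\frac{178}{9}}}\;
g_1^{\frac{716}{33}}g_2^{88}g_3^{\frac{352}{3}} .
\end{equation}

The familiar hierarchical limit of the MSSM provides a check. There $J$,
$m_t^2/m_u^2$ and $m_b^2/m_d^2$ have the rates $-2(y_t^2+y_b^2)$,
$6y_t^2+2y_b^2$ and $2y_t^2+6y_b^2$ respectively. Their sum is
$6(y_t^2+y_b^2)$, in agreement with Eq.~(\ref{eq:R}).

\section{Interpretation}
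We can now answer the question of HKS, without restricting to algebraic
functions. Let $F(\UU,\DD)$ be smooth and weak-basis independent, and invariant
for all values of the other couplings, in a model with $\rho_q=\frac16$. The
coefficients of $g_1^2$ and $g_3^2$ in $dF/dt$ give $E_uF=E_dF=0$. What remains
is $(v_u+v_d)F=0$. Since $[E_u,v_u+v_d]=v_u$, both $v_u$ and $v_d$ annihilate
$F$. By Sec.~\ref{sec:two}, $dF$ is proportional to $d\varphi$. But $E_uF=0$ and
$E_u\varphi\neq0$, so $dF=0$. Thus {\em in the MSSM, and in any 2HDM in which up
and down quarks couple to different doublets, there is no non-constant smooth
one-loop invariant of the quark Yukawa matrices alone.} In the type-I and
lepton-specific models $\rho_q=-\frac12$, and the two HKS quark invariants hold
unchanged.

The same reasoning restricts the relations which running can preserve. Suppose
that an irreducible hypersurface $P(\UU,\DD)=0$ is preserved for all values of
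the other couplings. Then $P$ divides $dP/dt$, and the gauge terms show that $P$
is homogeneous in $\UU$ and in $\DD$. For $\rho_q=\frac16$, Eq.~(\ref{eq:mono})
leaves only $\Det\,\UU=0$, $\Det\,\DD=0$ and $\Delta_q=0$. In particular, the
geometric spectrum of $\UU\DD$ proposed by HKS is preserved in the SM at one
loop, but not in the MSSM.

HKS attributed the special status of the SM to a balance of signs in its
equations. Section~\ref{sec:two} shows that this balance cannot be relaxed: the
extra invariants are absent for every $\rho$ with $2\rho$ non-integer, however
close to the SM value. At $\rho=-\frac12$ the three parts $X_k$ can no longer be
separated by their branching, and the determinant in Eq.~(\ref{eq:det}) vanishes.

These statements concern the one-loop equations between thresholds. We have not
included the scalar potential of the 2HDM or the soft terms of the MSSM, neither
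of which feeds into Eqs.~(\ref{eq:rge}). The restriction to algebraic functions
in the Theorem is needed, since any flow has a full set of local invariants away
from its fixed points.

\section{Summary}
We have found all algebraic one-loop invariants of the gauge and Yukawa couplings
of the MSSM, the flavour-conserving 2HDMs and the SM, with no assumption about
masses or mixings. In the MSSM and the type-II model they include the new
invariants of Eqs.~(\ref{eq:IA})--(\ref{eq:IBp}), and none can be formed from the
quark Yukawa matrices alone. In the SM with Dirac neutrinos the list of HKS is
complete, even when the Higgs potential is included. With massless neutrinos,
Eq.~(\ref{eq:SMnew}) supplies the two missing members.

\end{document}
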